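\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\da{{\partial a}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\ind{{\mathbb I}}
\def\PB{\Phi_{\rm B}}
\DeclareMathOperator{\av}{av}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Certifying the number of satisfying assignments\\ of random $k$-SAT formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor and under a standard hardness hypothesis, the clause density up to which a tight bound on the number of solutions of a random $k$-SAT formula can be certified in polynomial time. For large $k$ and density $\alpha\le c\,2^k/k$, with $c$ an absolute constant, we give a deterministic algorithm whose output is an upper bound on the logarithm of the number of solutions of \emph{every} formula. On a random formula with $N$ variables the bound is tight to within $\ve N$ with high probability, for any fixed $\ve>0$. For $\alpha\ge 5\cdot 2^k/k$, such an algorithm would refute random $3$-SAT at constant density, contrary to Feige's hypothesis. Certification thus becomes hard at densities where sampling and uncertified counting are still easy.

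The algorithm is belief propagation followed by an eigenvalue test. Its correctness rests on a theorem about non-random formulae: the Bethe approximation bounds the log-partition function from above for all expanding formulae of large girth, at degrees exceeding the range of the Lov\'asz local lemma by a factor of order $k$.
\end{abstract}

\section{Introduction}

\noindent{\bf Setup and Problem Statement.}
Let $F$ be a $k$-SAT formula with $N$ variables and $M$ clauses. We write $Z(F)$ for its number of solutions, and $\Xi(\zeta,F)\ge Z(F)$ for the number of assignments violating at most $\zeta$ clauses. A \emph{random formula of density $\alpha$} has $M=\lfloor\alpha N\rfloor$ independent clauses, each on $k$ distinct uniformly chosen variables with uniform signs. `With high probability' (whp) refers to $N\to\infty$ with $k$ and $\alpha$ fixed.

Montanari and Shah \cite{MS} showed that belief propagation (BP) approximates the logarithm of the number of nearly satisfying assignments below the Gibbs uniqueness threshold $(2+o_k(1))k^{-1}\log k$. Once $N^{-1}\log Z(F)$ is known to converge, an estimate of this accuracy that is only correct whp can be produced without reading $F$. Their argument gives more than that. It bounds the error of BP by the influence of worst-case boundary conditions, which can be evaluated on the formula at hand.

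We ask how far guarantees of this second kind extend. Up to which density can an efficient algorithm \emph{prove} that a given random formula has essentially no more solutions than it really has?

\vspace{.1in}
\noindent{\bf Related Previous Work.}
Counting with high probability is now well understood for large $k$. Galanis, Goldberg, Guo and Yang \cite{GGGY} reached densities exponential in $k$, and Chen, Lonkar, Wang, Yang and Yin \cite{CLWYY} reached $2^k/{\rm poly}(k)$. Solutions can be sampled up to the reconstruction threshold $(1+o_k(1))2^k\log k/k$ \cite{GSZ,WYYZ}. He, Li and Yang \cite{HLY} count them up to the condensation threshold $2^k\log2-O(1)$. They also prove that in this range $N^{-1}\log Z(F)$ converges to the Bethe value predicted in \cite{MZ}. All these guarantees allow a wrong answer on atypical inputs. We will see that this is unavoidable, under Feige's hypothesis.

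For worst-case formulae, approximate counting is possible up to variable degree $2^{k/2}/{\rm poly}(k)$ \cite{LWYZZ}, and is hard at degrees of order $2^{k/2}$ \cite{BGGGS}. The local lemma itself stops at degrees of order $2^k/k$, which corresponds to $\alpha=O(2^k/k^2)$.

The closest work to ours is that of Hsieh, Mohanty and Xu \cite{HMX}, who asked for the best efficiently certifiable upper bound on the number of solutions. We use their notion of certification. Their bounds for $k$-SAT concern densities growing with $N$, where there are in fact no solutions. We are not aware of an earlier tight certificate at densities of order $2^k/k$, or of a hardness result for this problem in the satisfiable phase.

\vspace{.1in}
\noindent{\bf Overview of Results.}
Tight certification is possible for $\alpha\le c2^k/k$ (Theorem \ref{thm:alg}). It is impossible for $\alpha\ge5\cdot2^k/k$ under Feige's hypothesis (Theorem \ref{thm:hard}). The second result is a short reduction. The first follows from a bound for deterministic formulae (Theorem \ref{thm:bethe}), in the direction of the extension to non-random formulae proposed in \cite{MS}.

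Two things make Theorem \ref{thm:bethe} difficult. The signs are not random, so moment calculations are unavailable. Moreover, an eigenvalue bound does not exclude small sets of variables that force each other's values, so we cannot show that BP has a unique fixed point. We proceed as follows.

We rescale the clauses so that the Bethe value becomes zero, as in \cite{WJW}. We then insert the variables in random order, as in the cavity scheme of \cite{ASS}. At each stage we maximize over external fields with a growing quadratic penalty, a device modelled on Hamilton--Jacobi comparison arguments \cite{Mourrat}. At the maximizer the Gibbs measure is sub-Gaussian.

The main observation is that forced variables need not be excluded. Inserting one loses a constant amount of entropy, and this loss outweighs whatever the other variables gain from it. For sparse deviations from the BP fixed point this is a local computation. For macroscopic ones it needs a mean-field inequality for events of probability $2^{-k}$ (Lemma \ref{lem:mf}). We prove that inequality by iterating the pinning lemma \cite{Mon08,RT} over a sequence of scales. Pinning was used to prove mean-field bounds in \cite{JKR,KS}.

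\vspace{.1in}
\noindent{\bf Organization.}
Section \ref{sec:main} states the results. Section \ref{sec:lemmas} gives the algorithm and the lemmas, and Section \ref{sec:proofs} deduces the theorems. Section \ref{sec:disc} lists what remains open. The estimates on the random tree are in Appendix \ref{app}.

\section{Preliminaries and Main Results}\label{sec:main}

Throughout, $c>0$ is a sufficiently small absolute constant, and $k$ is larger than an absolute constant chosen after $c$.

\begin{df}
A \emph{certification algorithm} is a deterministic polynomial-time algorithm whose output satisfies $\Phi(F)\ge\log Z(F)$ for every $k$-SAT formula $F$.
\end{df}

\begin{thm}\label{thm:alg}
Let $\alpha\le c\,2^k/k$ and $\ve>0$. There is a certification algorithm such that, for a random formula of density $\alpha$, whp
\[
\Phi(F)\le \log Z(F)+\ve N .
\]
Moreover, for some $\ve'>0$, it satisfies $\Phi(F)\ge\log\Xi(\ve'N,F)$ for every formula $F$.
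\end{thm}

Feige's hypothesis \cite{Feige} asserts that random $3$-SAT cannot be refuted in polynomial time at any constant density. We use its version for randomized algorithms: no such algorithm answers `unsatisfiable' whp on a random formula, and with probability $o(1)$ on every satisfiable formula.

\begin{thm}\label{thm:hard}
Assume Feige's hypothesis, and let $5\cdot2^k/k\le\alpha\le2^k\log2$. Then no certification algorithm satisfies $\Phi(F)\le N\log2-0.9\,\alpha2^{-k}N$ whp. In particular, none satisfies $\Phi(F)\le\log Z(F)+N/(2k)$ whp.
\end{thm}

The deterministic result needs some notation. Assignments are vectors $\sigma\in\{\pm1\}^N$. Clause $a$ has variable set $\da$, and $s_{ai}\in\{\pm1\}$ is the value of $\sigma_i$ that falsifies its literal on $i$. For $\theta=1-e^{-\beta}\in[0,1)$ let
\[
\psi_a(\sigma)=1-\theta\,\ind\{\sigma_i=s_{ai}\ \text{for all } i\in\da\},\qquad
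Z_\theta(F)=\sum_\sigma\prod_a\psi_a(\sigma).
\]
Let $\pi=(\pi_i)_{i\le N}$ be laws on $\{\pm1\}$ with full support and means $y_i^0$. For each clause there are unique laws $\eta_{ai}$ on $\{\pm1\}$, and a normalization $z_a$, such that $z_a^{-1}\psi_a\prod_{i\in\da}\eta_{ai}$ is a probability measure with marginals $\pi_i$. This is the mean parametrization of an exponential family. Define
\begin{equation}\label{eq:bethe}
\PB(F,\pi,\theta)=\sum_a\log z_a+\sum_i\max_{\sigma=\pm1}\log\frac{\pi_i(\sigma)^{\deg i-1}}{\prod_{a\ni i}\eta_{ai}(\sigma)} .
\end{equation}
When $\pi$ consists of the marginals of a BP fixed point, the last ratio does not depend on $\sigma$, and $\PB$ is the Bethe approximation of $\log Z_\theta$.

Put $\delta=2^{-k/100}$. A variable is \emph{plain} if $\deg i\le c2^{k+1}$ and $|y^0_i|\le\delta$, and a clause is plain if all its variables are. A random formula has a positive fraction of other variables, so we must allow for them. Set $W_i=1$ if $i$ is plain, and $W_i=(2^k+\deg i)^5$ otherwise. The \emph{weight} of a set of clauses is the product of $W_i$ over the variables occurring in it. A path in the factor graph through $n\ge1$ clauses is \emph{heavy} if these clauses have weight greater than $2^n$.

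We index literals by pairs $(i,s)$. For $x\in\R^{2N}$ we write $x_{ai}=x(i,s_{ai})$. The average of the coordinates of a vector $x$ is $\av x$. Let
\[
B_F(x,x')=\frac1{2^kN}\sum_{a\in F}\ \sum_{i\ne j\in\da}x_{ai}x'_{aj}.
\]

\begin{df}\label{def:adm}
Let the clauses be partitioned as $F=F_0\cup F_1$. The variables of $F_0$ are called \emph{core} variables and the others \emph{outer}. A core variable that also occurs in $F_1$ is a \emph{port}. The triple $(F_0,F_1,\pi)$ is \emph{admissible} if:
\begin{itemize}
\item[(a)] $F_0$ is a forest with at most $\delta N$ variables, and all outer variables are plain;
\item[(b)] no heavy path in $F_0$ starts at a port;
\item[(c)] for some $\varrho\in[0,c]$,
\begin{align}
|B_{F_1}(x,x')-k\varrho\av x\av x'|&\le\delta&&\text{for all }x,x'\in[-1,1]^{2N},\label{eq:E1}\\
B_{F_1}(x,x')&\le k\av x\av x'+\delta\sqrt{\av(x^2)\av(x'^2)}&&\text{for all }x,x'\ge0.\label{eq:E2}
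\end{align}
\end{itemize}
\end{df}

By (b), every clause of $F_0$ at a port is plain. Hence ports are plain, and so is every clause of $F_1$. On a first reading one may take $F_0$ empty. The conditions then say that all variables are plain and that the graph of co-occurring literals is an expander.

\begin{thm}\label{thm:bethe}
For all $L,\ve>0$ there is $g_0=g_0(k,L,\ve)$ with the following property. Let $(F_0,F_1,\pi)$ be admissible, and let the factor graph of $F$ have girth at least $g_0$. Suppose that the variable degrees, the sizes of the components of $F_0$, and the numbers $1/\pi_i(\pm1)$ and $1/(1-\theta)$ are at most $L$. Then
\[
\log Z_\theta(F)\le\PB(F,\pi,\theta)+\ve N .
\]
\end{thm}

\section{Algorithm and Key Lemmas}\label{sec:lemmas}

\subsection{Algorithm}

We use BP for the hard constraints, started from $h^{(0)}=0$:
\begin{equation}\label{eq:BP}
h^{(r+1)}_{i\to a}=-\sum_{b\ni i,\,b\ne a}s_{bi}u^{(r)}_{b\to i},\qquad
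u^{(r)}_{b\to i}=-\frac12\log\Big\{1-\prod_{j\in\partial b\setminus i}\frac{1+s_{bj}\tanh h^{(r)}_{j\to b}}2\Big\}.
\end{equation}
Summing over all $b\ni i$ instead defines $h_i^{(r+1)}$. The algorithm has constant parameters $L,r,\theta,n_0,g_0$, which are chosen in Section \ref{sec:proofalg}.

\begin{enumerate}
\item Let $\pi_i$ have mean $\tanh h^{(r)}_i$. \emph{Mark} each clause that contains a variable from which a heavy path with at most $n_0$ clauses starts.
\item Delete a clause $a$ in any of the following cases:
\begin{itemize}
\item[(i)] some $i\in\da$ has $\deg i>L$ or $\min\pi_i<1/L$, or $\sum_{i\in\da}\pi_i(-s_{ai})<1+1/L$;
\item[(ii)] $a$ lies in a connected set of more than $n_0$ marked clauses;
\item[(iii)] $a$ lies on a cycle shorter than $g_0$.
\end{itemize}
Reset $\pi_i$ to uniform at variables that are now isolated. Let $F_0$ and $F_1$ be the remaining marked and unmarked clauses.
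\item Let ${\sf A}$ be the matrix counting the clauses of the input that contain two given distinct literals, restricted to the variables of degree at most $2^k$. Test whether
\begin{equation}\label{eq:test}
M\le \frac{c2^kN}k,\qquad M-|F_1|\le\delta^2N,\qquad
\Big\|{\sf A}-\frac{k(k-1)M}{4N^2}{\bf 1}{\bf 1}^{\sf T}\Big\|\le1.6^k .
\end{equation}
If so, output $\PB(F_0\cup F_1,\pi,\theta)+\ve N/2$. Otherwise output $N\log2$. In both cases the output is rounded upwards, with error at most one.
\end{enumerate}

Since $r$ is constant, the $\pi_i$ are rationals of polynomial length. Each $\eta_{ai}$ solves a fixed-dimensional convex problem with data in a fixed compact set. The running time is therefore polynomial.

\subsection{Key Lemmas}

We write $C$ for absolute constants that do not depend on $c$. We write $\xi$ for positive functions of $k$ alone that decay faster than every power of $k$. Both may change from line to line. We also put $[x]=\min(|x|,1)$.

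In Lemmas \ref{lem:sub}--\ref{lem:der} we consider a sequence of systems as in Theorem \ref{thm:bethe}, with $k,L$ fixed and with $N$ and the girth tending to infinity. The symbol $o(\cdot)$ refers to this limit. In particular, two clauses share at most one variable.

Define the rescaled clauses
\[
\vp_a=z_a^{-1}\,\psi_a\prod_{i\in\da}\eta_{ai}/\pi_i .
\]
Under the product measure $\pi$ we have $\E_\pi[\vp_a\,|\,\sigma_i]=1$ for all $i\in\da$. Removing leaves one at a time shows that $\E_\pi\prod\vp_a=1$ over any forest. Also, (\ref{eq:bethe}) gives directly
\begin{equation}\label{eq:repar}
Z_\theta(F)\le e^{\PB}\;\E_\pi\prod_{a\in F}\vp_a .
\end{equation}
For a set $A$ of variables, let $F_A$ consist of the clauses of $F_1$ contained in $A$, and write $B_A=B_{F_A}$. For $\lambda\in\R^N$ supported on the outer variables, let
\[
Z_A(\lambda)=\E_\pi\Big[e^{\lambda\cdot(\sigma-y^0)}\prod_{a\in F_0\cup F_A}\vp_a\Big].
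\]
A vector $y\in\R^N$ is regarded as a function on literals that ignores the sign, and $sy$ denotes the function $(i,s)\mapsto sy_i$. Let ${\sf S}$ be the symmetric matrix defined by $y^{\sf T}{\sf S}y=NB_A(sy,sy)$.

\begin{lemma}\label{lem:sub}
Fix $t\in(0,1)$ and put $\varrho_t=\varrho t^{k-2}$. Let $A$ contain each variable independently with probability $t$. Then whp $A$ is \emph{good}, meaning that $\|{\sf S}\|\le\xi$ and
\begin{equation}\label{eq:mix}
|B_A(x,x')-k\varrho_t\av(x\ind_A)\av(x'\ind_A)|\le\xi\qquad\text{for all }x,x'\in[-1,1]^{2N}.
\end{equation}
\end{lemma}

\begin{proof}
Let ${\sf D}$ be the matrix on literals whose entry at the literals of $i\ne j$ in a clause $a\in F_1$ is $2^{-k}(\ind\{\da\setminus\{i,j\}\subset A\}-t^{k-2})$, all other entries being zero. By (\ref{eq:E1}), the bound (\ref{eq:mix}) follows if $\|{\sf D}x\|_1\le\xi N$ for all $x\in\{\pm1\}^{2N}$. We prove this by sampling, as in \cite{GGR}.

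Let $R$ contain each literal with probability $\tau=2^{-k/4}$, and let $x^R=x\ind_R/\tau$. Let $n_l$ count the literals of $R$, on variables other than $l$, that share a clause of $F_1$ with $l$. Call $R$ \emph{tame} if $|R|\le20\tau N$ and $\sum_ln_l^2\le20N(\tau k2^k)^2$. Each row of ${\sf D}$ has at most $k2^k$ nonzero entries, so $\E_R\|{\sf D}(x-x^R)\|_1\le2N(k2^{-k}/\tau)^{1/2}$. By Markov's inequality, for every $A$ and $x$ there is a tame $R$ with $\|{\sf D}(x-x^R)\|_1\le\xi N$.

Now fix a tame $R$ and the vector $x^R$. There are at most $e^{Ck\tau N}$ choices. As a function of $A$, each coordinate of ${\sf D}x^R$ is a sum of at most $2^k$ independent centered terms, each bounded by $k2^{-k}/\tau$. Hence $\E_A\|{\sf D}x^R\|_1\le\xi N$. Changing whether $l\in A$ changes this norm by at most $k2^{-k}n_l/\tau$. By the bounded differences inequality, the norm exceeds its mean by $\delta N$ with probability at most $\exp(-\delta^2N/(10k^4))$. A union bound proves (\ref{eq:mix}).

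Finally let $\av(y^2)=1$, and split $y$ according to whether $|y_i|\le T$. By (\ref{eq:mix}), the bounded part contributes at most $T^2\xi$ to $|B_A(sy,sy)|$. The other part has average absolute value at most $1/T$. By (\ref{eq:E2}), the remaining terms therefore contribute at most $3(k/T+\delta)$. Take $T=\xi^{-1/3}$.
\end{proof}

From now on $A$ is good. For quantities indexed by $a\in F_A$ and $v\in\da$ we write
\[
\br{f}=\frac1{2^kN}\sum_{a\in F_A}\sum_{v\in\da}f_{av}.
\]
The two main examples are
\[
P_{av}(y)=\prod_{j\in\da\setminus v}(1+s_{aj}y_j),\qquad G_{av}(y)=\sum_{j\in\da\setminus v}s_{aj}y_j .
\]
If the spins are independent with means $y$, then $2^{1-k}P_{av}(y)$ is the probability that $a$ forces $v$. The next lemma says that a sub-Gaussian random vector $y$ cannot make such events much rarer than they are at $y=0$.

\begin{lemma}\label{lem:mf}
Let $y\in[-1,1]^N$ and $\omega\in[0,1]^{2N}$ be random vectors with an arbitrary joint law. Suppose that $\av|y|\le\ell$ almost surely, and that for a deterministic $m\in\R^N$ and a constant $K\ge1$,
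\begin{equation}\label{eq:subg}
\E\, e^{x\cdot(y-m)}\le e^{K\|x\|^2+\delta N}\qquad\text{for all }x\in\R^N.
\end{equation}
Then, with $C_K$ depending only on $K$,
\[
\E\br{\omega\,(1-P(y))}\le C_K\,\varrho_t\big(\ell+k\av(m^2)\big)+\xi+o(1).
\]
\end{lemma}

\begin{proof}
We have $P\ge0$, and $\br{1}\le2\varrho_t+\xi$ by (\ref{eq:mix}). So we may assume that $\ell$ is below a small absolute constant. Let $\gamma_0=\max(\sqrt\ell,k^{-1/6})$ and $\gamma_{i+1}=\gamma_i^3$. Let $n$ be the first index with $\gamma_n\le k^{-1/6}$. Then $n\le\log k$ and $\gamma_n\ge k^{-1/2}$. Put $\vartheta_0=1$ and $\vartheta_{i+1}=\vartheta_i-2\gamma_i^{1/8}\ge1/2$.

We will replace $y$ by conditional expectations given less and less information. A nonnegative vector $w$ will record where such a replacement is unsafe. Precisely, we construct random vectors $(y^{(i)},\omega^{(i)},w^{(i)})$ for $0\le i\le n+1$, starting from $(y,\omega,0)$, with $0\le w^{(i)}\le\gamma_i^{-1/2}$. Writing $U^{(i)}_{av}=\sum_{j\in\da\setminus v}w^{(i)}_j$, we show that
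\begin{equation}\label{eq:step}
b_i\equiv\E\big\langle\omega^{(i)}P(y^{(i)})\,\ind\{U^{(i)}\le\vartheta_ik\}\big\rangle
\qquad\text{satisfies}\qquad b_i\ge b_{i+1}-\xi .
\end{equation}
While proving (\ref{eq:step}) we drop the index $i$, and use primes for $i+1$.

\medskip\noindent\emph{Rounding.}
Given $(y,\omega,w)$, sample the following independently for each $j$:
\begin{itemize}
\item $\hat y_j\in\{0,{\rm sign}\,y_j\}$, with mean $y_j$;
\item $\hat w_j\in\{0,1\}$, with mean $\sqrt\gamma\, w_j$;
\item $\hat\omega(j,s)\in\{0,1\}$, with mean $\omega(j,s)$, for $s=\pm1$.
\end{itemize}
Let $X_j$ collect these variables. It takes at most $24$ values. With sums and products over $j\in\da\setminus v$, put
\[
f_{av}=\prod_j(1+s_{aj}\hat y_j)\;\ind\Big\{\sum_j|\hat y_j|\le\gamma k\Big\}\;
\ind\Big\{\sum_j\hat w_j\le(\vartheta-\gamma^{1/8})\sqrt\gamma k\Big\}.
\]
The conditional mean of $f_{av}$ is at most $P_{av}(y)$. If $U_{av}>\vartheta k$, Chernoff's bound shows that it is at most $2^{\gamma k}\exp(-\gamma^{3/4}k/3)\le\xi$. Hence $b_i\ge\E\br{\hat\omega f}-\xi$.

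\medskip\noindent\emph{Pinning.}
Let $\tau=\exp(-\gamma^{-1/4})$ and $d=\lceil200\sqrt\gamma k\rceil$. Let $R$ contain each variable with probability $\tau'$, and let $I_{vj}=\E_RI(X_v;X_j|X_R)$ be the averaged conditional mutual information. The derivative in $\tau'$ of the entropy $\E_RH(X_v|X_R)$ is at most $-\sum_{j\ne v}I_{vj}$. So some $\tau'\in[\tau,2\tau]$ has $\sum_{v\ne j}I_{vj}\le4N/\tau$. Each pair lies in at most one clause, and therefore $I_a=\sum_{v\ne j\in\da}I_{vj}$ satisfies $\br{I_a}\le4k2^{-k}/\tau$.

Take $J\subset\da$ with $|J|\le d+2$. Compare the law of $X_J$ given $X_R$ with the product of its marginals. By the chain rule, their expected relative entropy is a sum over pairs $j<v$ in $J$ of terms $\E_RI(X_v;X_j|X_{R\cup J'})$, with $|J'|\le d$. The law of $R\cup J'$ is at most $\tau^{-d}$ times that of $R$, so this sum is at most $\tau^{-d}I_a$.

Let ${\rm TV}_a$ be the sum over all such $J$ of the total variation distances between these two laws. As $\gamma$ is small, the inequalities of Pinsker and Cauchy--Schwarz give
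\[
4^{d+1}\,\E\br{{\rm TV}_a}\le4^{d+1}\binom k{\le d+2}\big(4k2^{-k}\tau^{-d-1}\big)^{1/2}\le2^{-k/4}.
\]
Fix a set $R$ with $|R|\le6\tau N$ for which the left side is at most $3\cdot2^{-k/4}$. Define
\[
y'=\E[\hat y|X_R],\qquad\omega'=\E[\hat\omega|X_R],\qquad
w'=\E\big[\gamma^{-1/2}\hat w+100\gamma^{-1}|\hat y|\;\big|\,X_R\big].
\]
Note that $w'\le101/\gamma\le\gamma^{-3/2}$, as required.

\medskip\noindent\emph{Inclusion--exclusion.}
Fix $(a,v)$. Call $j\in\da\setminus v$ \emph{occupied} if $(\hat y_j,\hat w_j)\ne(0,0)$, and let $O$ be the number of occupied indices. Since $0\le f\le2^O$, M\"obius inversion gives $f=\sum_Jf_J$. Here $f_J$ depends only on the coordinates in $J$, vanishes unless all of them are occupied, and satisfies $|f_J|\le3^{|J|}$. Put
\[
f^-=\sum_{|J|\le d}f_J-4^{d+1}\binom O{d+1}.
\]
Then $f^-=f$ if $O\le d$, and $f^-\le0$ otherwise.

Suppose that $U'_{av}\le\vartheta'k$, and let $\E^\otimes$ refer to the product of the conditional marginals given $X_R$. Then $\E^\otimes\sum|\hat y_j|\le\gamma k/100$ and $\E^\otimes\sum\hat w_j\le\vartheta'\sqrt\gamma k$. In particular $\E^\otimes O\le d/100$. Using $\E^\otimes\binom Ol\le(\E^\otimes O)^l/l!$, we get $\E^\otimes(f-f^-)\le2^{-d}$. Removing the two indicators in $f$ gives
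\[
\E^\otimes f\ge P_{av}(y')-2^{-\gamma k}\,\E^\otimes4^{\sum|\hat y_j|}-2^{\gamma k}e^{-\gamma^{3/4}k/3}\ge P_{av}(y')-\xi .
\]
The function $\hat\omega_{av}f^-$ is a sum of terms bounded by $4^{d+1}$, each depending on its own set of at most $d+2$ coordinates. Therefore
\[
\E[\hat\omega_{av}f|X_R]\ge\omega'_{av}P_{av}(y')-\xi-2\cdot4^{d+1}{\rm TV}_a .
\]
When $U'_{av}>\vartheta'k$ we simply use $f\ge0$. This proves (\ref{eq:step}).

\medskip\noindent\emph{Size of the new vectors.}
Rounding increases $K$ in (\ref{eq:subg}) by at most $1/2$, and conditional expectation does not increase it. So $y^{(i+1)}$ satisfies (\ref{eq:subg}) with $K'=K+i+1$. If it takes a value $\bar y$ with probability $p$, the choice $x=(\bar y-m)/(2K')$ gives $\|\bar y-m\|^2\le4K'(\log(1/p)+\delta N)$. It takes at most $24^{6\tau_iN}$ values, and hence
\begin{equation}\label{eq:small}
\E\av\big((y^{(i+1)}-m)^2\big)\le C(K+i)(\tau_i+\delta).
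\end{equation}
Put $q=\av(m^2)$. Since $\tau_n\le\xi$, we obtain $\E\av((y^{(n+1)})^2)\le2q+\xi$. Next,
\[
\|\av w^{(n+1)}\|_{L^2}\le100\sum_{i=0}^n\gamma_i^{-1}\big\|\av|y^{(i)}|\big\|_{L^2}+o(1).
\]
In this sum the term $i=0$ is at most $\sqrt\ell$. For the others we use (\ref{eq:small}), together with $\sum_{i\le n}\gamma_i^{-1}\le2\sqrt k$ and $\sum_{i\ge0}\gamma_i^{-3}\sqrt{(i+1)\tau_i}\le C\tau_0^{1/3}\le C\sqrt\ell+\xi$. The result is
\begin{equation}\label{eq:w}
\E(\av w^{(n+1)})^2\le C_K(\ell+kq)+\xi+o(1).
\end{equation}

\medskip\noindent\emph{Conclusion.}
We now work at stage $n+1$. Let $V_{av}=\sum_{j\in\da\setminus v}y_j^2$. Then $P\ge1+G-G^2-5V$. Indeed, the right side is nonpositive if $V\ge1/4$, and otherwise $P\ge e^{G-V}$. The right side is also at most $5/4$, so
\[
\omega P\,\ind\{U\le\vartheta k\}\ge\omega(1+G)-G^2-5V-2\,\ind\{U>k/2\}.
\]
By (\ref{eq:mix}), both $\br{\omega G}=B_A(\omega,sy)$ and $\br{G^2-V}=(k-2)B_A(sy,sy)$ are at most $\xi$ in absolute value, and $\br V\le k\varrho_t\av(y^2)+\xi$. Since $w\le101\sqrt k$, the inequality $U_{av}>k/2$ implies $\sum_{j\ne l\in\da}w_jw_l\ge k^2/8$. So (\ref{eq:mix}) also gives $\br{\ind\{U>k/2\}}\le8\varrho_t(\av w)^2+\xi$.

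Finally, $\E\br{\omega^{(i)}}$ does not depend on $i$. The lemma now follows from (\ref{eq:step}) and (\ref{eq:w}).
\end{proof}

The next two lemmas concern an \emph{arbitrary} BP fixed point of the model defining $Z_A(\lambda)$, on a tree, with $|\lambda_v|\le1$. They do not use expansion. The messages of the fixed point satisfy
\[
\nu_{j\to a}(\sigma)\propto\pi_j(\sigma)e^{\lambda_j\sigma}\prod_{b\ni j,\,b\ne a}\vp_{b\to j}(\sigma),\qquad
\vp_{a\to v}(\sigma_v)=\sum_{\sigma_{\da\setminus v}}\vp_a(\sigma_\da)\prod_{j\in\da\setminus v}\nu_{j\to a}(\sigma_j).
\]
Let $y_v$ be the mean of $\sigma_v$ in the associated Gibbs measure, and put
\[
\Delta_v=y_v-y_v^0,\qquad S_a=\sum_{j\in\da}|\Delta_j|,\qquad\Pi_a=\sum_{j\ne l\in\da}|\Delta_j\Delta_l| .
\]
Let $\partial v$ be the set of clauses of $F_A$ at $v$. Let $\nu_v$ be the law proportional to $\pi_ve^{\lambda_v\sigma}$ times the messages from $F_0$. The change in log-partition function on removing $\partial v$ is
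\begin{equation}\label{eq:g}
g_v=-\log\sum_\sigma\nu_v(\sigma)\prod_{a\in\partial v}\vp_{a\to v}(\sigma).
\end{equation}
Equivalently, $e^{g_v}$ is the Gibbs expectation of $\prod_{a\in\partial v}\vp_a^{-1}$. We want to show that $g_v$ is nonnegative on average.

We measure deviations by the even convex function $\chi(x)=\Lambda x^2/(1+\Lambda|x|)$, where $\Lambda=k^5$. It satisfies
\begin{equation}\label{eq:chi}
\chi(x)\le\min(\Lambda x^2,|x|),\qquad |x|-\chi(x)\le\min\big(1/\Lambda,\sqrt{\chi(x)/\Lambda}\big),\qquad x^2\le3\chi(x)\ \text{ if }|x|\le2 .
\end{equation}
The error terms are the following continuous functions of $y$, for suitable $C$ and $\xi$:
\[
H_v=|({\sf S}\Delta)_v|+\xi2^{-k}\sum_{a\in\partial v}S_a,\qquad Y_v=Ck2^{-k}\sum_{a\in\partial v}(\Pi_a+\xi S_a^2).
\]

\begin{lemma}\label{lem:outer}
Every variable has $g_v\ge-Ck$. There is an absolute $c_1>0$ such that every outer variable satisfies
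\begin{align}
g_v&\ge c_1|\Delta_v|-C|\lambda_v|-C\sum_{\sigma=\pm1} D_v(\sigma)-2^{-k}\sum_{a\in\partial v}\big(\theta G_{av}(y)+Ck^{-2}\Pi_a\big)-\xi,\label{eq:coarse}\\
g_v&\ge c_1\chi(\Delta_v)-C\chi(\lambda_v)-C\Lambda H_v^2-Y_v,\label{eq:fine}
\end{align}
where $D_v(\sigma)$ is the positive part of $2^{1-k}\sum_{a\in\partial v:\,s_{av}=\sigma}(1-P_{av}(y))$.
\end{lemma}

\begin{proof}
Fix a plain clause $a$. Let $p_j$ be the probability of $s_{aj}$ under the law proportional to $\nu_{j\to a}\eta_{aj}/\pi_j$. Write $p=\prod_jp_j$, and write $p_{-v}$ and $p_{-vj}$ for this product with the indicated factors omitted. A superscript $0$ refers to the fixed point $\nu=\pi$. Since $\eta_{aj}/\pi_j=(1-\theta p^0)/(1-\theta p^0_{-j}\ind\{\sigma_j=s_{aj}\})$, a direct computation gives
\begin{equation}\label{eq:msg}
\log\vp_{a\to v}(\sigma)=\ind\{\sigma=s_{av}\}\log\frac{1-\theta p_{-v}}{1-\theta p^0_{-v}}+\sum_{j\ne v}\log\frac{1-\theta p^0}{1-\theta p^0_{-j}p_j}.
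\end{equation}
The Gibbs marginal on $\da$ is the product of these laws, reweighted by $\psi_a$. Hence
\begin{equation}\label{eq:belief}
p_j-\frac{1+s_{aj}y_j}2=\frac{\theta p(1-p_j)}{1-\theta p}\ge0 .
\end{equation}
The sum over $j$ of these differences is at most $p\log(1/p)/(1-p)\le\sqrt p\le1$. The AM--GM inequality then gives $p\le C2^{-k}e^{S_a}$. We draw three conclusions.
\begin{itemize}
\item We have $p_j^0=1/2+O(\delta)$. So (\ref{eq:msg}) is at most $Ck2^{-k}$, and $g_v\ge-Ck$.
\item We have $p_{-v}\ge2^{1-k}P_{av}(y)$.
\item We have $\sqrt p\le\xi+Ck^{-2}\Pi_a$, as one sees by distinguishing whether $S_a\le k/2$. So the sum over $j$ in (\ref{eq:msg}) is at most $2^{-k}(\theta G_{av}(y)+Ck^{-2}\Pi_a+\xi)$.
\end{itemize}

Let $-Q(\sigma)$ be the sum over $a\in\partial v$ of the first term of (\ref{eq:msg}). By the first two conclusions, $Q(\sigma)\ge-D_v(\sigma)-\xi\ge-1$. An outer variable has $\nu_v\ge1/10$, and so
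\[
-\log\sum_\sigma\nu_v(\sigma)e^{-Q(\sigma)}\ge\sum_\sigma\nu_v(\sigma)\big(1-e^{-Q(\sigma)}\big)\ge\sum_\sigma\Big(\frac{[Q(\sigma)]}{20}-CD_v(\sigma)\Big)-\xi .
\]
Also $|\Delta_v|\le|\lambda_v|+2\sum_\sigma[Q(\sigma)]$. With the third conclusion, this proves (\ref{eq:coarse}).

For (\ref{eq:fine}), we claim that there is $h_{av}=-\theta2^{-k}s_{av}\sum_{j\ne v}s_{aj}\Delta_j+O(\xi2^{-k}S_a)$ such that, for both values of $\sigma$,
\begin{equation}\label{eq:taylor}
\log\vp_{a\to v}(\sigma)\le(\sigma-y_v^0)h_{av}+Ck2^{-k}(\Pi_a+\xi S_a^2).
\end{equation}
If $S_a>2$, then $\Pi_a\ge S_a(S_a-1-\delta)\ge1$, and the claim follows from the first conclusion.

If $S_a\le2$, then both $(p_j)$ and $(p_j^0)$ lie in the convex region $\sum_j|p_j-1/2|\le3$. There the right side of (\ref{eq:belief}) has partial derivatives $O(2^{-k})$, so that $p_j-p_j^0=s_{aj}\Delta_j/2+O(2^{-k}S_a)$. In the same region, (\ref{eq:msg}) has mixed second derivatives $O(2^{-k})$ and pure second derivatives $O(4^{-k})$. It vanishes at $(p^0_j)$, where its derivative in $p_j$ is exactly
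\[
-\big(\ind\{\sigma=s_{av}\}-\pi_v(s_{av})\big)\frac{\theta p^0_{-vj}}{1-\theta p^0_{-v}}
=-(\sigma-y_v^0)\,\frac{s_{av}\,\theta p^0_{-vj}}{2(1-\theta p^0_{-v})} .
\]
Taylor's formula gives (\ref{eq:taylor}).

Now let $v$ be an outer variable or a port. Put $h_v=\sum_{a\in\partial v}h_{av}$, so that $|h_v|\le H_v$. By (\ref{eq:taylor}),
\[
\sum_{a\in\partial v}\log\vp_{a\to v}(\sigma)=(\sigma-y^0_v)h_v+Y_v-X_v(\sigma)\qquad\text{with }X_v\ge0 .
\]
The field that $\partial v$ exerts on $v$ is therefore $x_v=h_v+(X_v(-1)-X_v(1))/2$. Let $\tilde\nu_v\propto\nu_ve^{h_v\sigma}$, and let $\bar\nu_v$ be the mean of $\nu_v$. Hoeffding's lemma and the inequality $-\log z\ge1-z$ give
\begin{equation}\label{eq:gain}
g_v\ge\Gamma_v-|h_v|\,|\bar\nu_v-y^0_v|-h_v^2/2-Y_v,\qquad
\Gamma_v=\sum_\sigma\tilde\nu_v(\sigma)\big(1-e^{-X_v(\sigma)}\big)\ge0 .
\end{equation}
If $\nu_v\ge1/10$ and $|h_v|\le1$, then $\tilde\nu_v$ is bounded below. Hence, whatever the value of $h_v$,
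\begin{equation}\label{eq:gain2}
[x_v-h_v]\le C(\Gamma_v+h_v^2)\qquad\text{whenever }\nu_v\ge1/10 .
\end{equation}
For an outer variable, $|\bar\nu_v-y_v^0|\le|\lambda_v|$ and $|\Delta_v|\le|\lambda_v|+|h_v|+2[x_v-h_v]$. Since $\chi(3x)\le9\chi(x)$, we get $\chi(\Delta_v)\le C(\chi(\lambda_v)+\Lambda h_v^2+\Gamma_v)$. Together with (\ref{eq:gain}), this proves (\ref{eq:fine}).
\end{proof}

\begin{lemma}\label{lem:port}
With the sums running over the ports of one component of $F_0$,
\begin{equation}\label{eq:port}
\sum_vg_v\ge\sum_v\big(c_1\Delta_v^2-CH_v^2-Y_v\big).
\end{equation}
\end{lemma}

\begin{proof}
For a port $v$ write $\nu_v\propto\pi_ve^{f_v\sigma}$. Let ${\cal X}=\sum_v[x_v]^2$, and set $x_j=0$ at the other core variables. Call a port \emph{locked} if $|f_v|>1$ and $x_v\,{\rm sign}f_v\ge-2$. We will show that
\begin{equation}\label{eq:trans}
\sum_v[f_v]^2\le C{\cal X},\qquad\#\{\text{locked ports}\}\le C{\cal X}/k .
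\end{equation}

First we check that this suffices. An unlocked port has $[x_v]^2\le C(\Gamma_v+h_v^2)$. This follows from (\ref{eq:gain2}) if $|f_v|\le1$, and it is trivial if $|h_v|>1$. In the remaining case, say with $f_v>1$ and $x_v<-2$, we have $X_v(1)\ge2$ and $\tilde\nu_v(1)\ge1/3$. Summing and using (\ref{eq:trans}) gives ${\cal X}\le C\sum_v(\Gamma_v+h_v^2)$. Also $|\bar\nu_v-y^0_v|\le2[f_v]$ and $|\Delta_v|\le2[f_v]+2[x_v]$. Now (\ref{eq:port}) follows from (\ref{eq:gain}) and Cauchy--Schwarz, after decreasing $c_1$ if necessary.

\medskip\noindent\emph{One step of the recursion.}
Root the component at a variable, so that each clause has one parent and $k-1$ children. For a clause $a$ of the component write $\vp_{a\to i}\propto e^{u_{ai}\sigma}$. Then $\nu_{j\to a}$ is $\pi_j$ tilted by the field $x_j+\sum_{b\ne a}u_{bj}$. Let $d_{ja}=[x_j+\sum_{b\ne a}u_{bj}]$.

The number $u_{ai}$ is $1$-Lipschitz in each incoming field, and it vanishes when they all do. So $[u_{ai}]\le\sum_{j\ne i}d_{ja}$. If $a$ is plain we can do better, using $|p_j-p_j^0|\le d_{ja}$. When $\sum_{j\ne i}d_{ja}\le k/20$, formula (\ref{eq:msg}) gives $|u_{ai}|\le2^{-0.8k}\sum_{j\ne i}d_{ja}$. Otherwise the children $j\ne i$ of $a$ have $\sum_jd_{ja}^2\ge k/C$. By Cauchy--Schwarz, for any set of clauses of the component at $i$,
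\[
\Big[\sum_au_{ai}\Big]^2\le\sum_a\sum_{j\in\da\setminus i}\kappa(j,i)\,d_{ja}^2,\qquad
\kappa(j,i)=\begin{cases}C/k&\text{$a$ plain, $j$ a child of $a$,}\\
C2^{-1.6k}&\text{$a$ plain, $j$ the parent of $a$,}\\
Ck\deg i&\text{$a$ not plain.}\end{cases}
\]
Here we used that the second case occurs for at most one pair $(a,j)$.

\medskip\noindent\emph{Summing over paths.}
Iterating the last inequality gives $[f_v]^2\le\sum_{v'\ne v}[x_{v'}]^2\prod2\kappa$, where the product runs along the path from the port $v'$ to $v$. A step from $j$ goes up, sideways to a sibling, or down. Give each such step the probability $1/3$, $1/(3k)$ or $1/(3k\deg j)$ respectively. The sum of $\prod2\kappa$ over the paths of $n$ steps from $v'$ is at most the largest product of the ratios $2\kappa/\text{probability}$.

In a plain clause this ratio is at most $C/k$, except for a sideways step, where it is at most $C$. A path has at most one sideways step. In any other clause the ratio is at most $Ck^2\deg i\deg j\le(C/k)\max_{l\in\da}W_l^{1/2}$. A variable lies in at most two clauses of the path, and the path is not heavy. So the sum is at most $k(2C/k)^n$. Summing over $n\ge1$ proves the first bound in (\ref{eq:trans}). The same argument with upward paths only gives
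\begin{equation}\label{eq:up}
\sum_a\ \sum_{j\text{ child of }a}d_{ja}^2\le C{\cal X}.
\end{equation}

\medskip\noindent\emph{Locked ports.}
Let $q_{av}$ be the Gibbs probability that $v$ is the only variable satisfying $a$. It equals $p_{-v}$ times the probability that $\sigma_v=-s_{av}$, and $\sum_vq_{av}\le1$.

Let $v$ be locked, say with $f_v>1$. Then $\sigma_v=1$ has probability at least $1/10$. By (\ref{eq:msg}), the clauses with $s_{av}=1$ contribute at most $Cc$ to $f_v$. Each other clause contributes at most $-\frac12\log(1-p_{-v})$. So the numbers $p_{-v}$ of the latter clauses add up to at least $1/2$, and $\sum_aq_{av}\ge1/20$.

Let $d_a$ be the sum of $d_{ja}$ over the children of $a$. A plain clause has $q_{av}\le C2^{-k}e^{2d_a}$. The clauses at $v$ with $d_a\le1$ therefore contribute at most $Cc\le1/40$. A plain clause with $d_a>1$ has
\[
\sum_vq_{av}\le\min\big(1,Ck2^{-k}e^{2d_a}\big)\le\frac{Cd_a^2}{k^2}\le\frac Ck\sum_{j\text{ child of }a}d_{ja}^2 .
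\]
With (\ref{eq:up}), this proves the second bound in (\ref{eq:trans}).
\end{proof}

We now return to the finite formula. Let $\mu$ be the probability measure with partition function $Z_A(\lambda)$. Let ${\cal P}_T$ be the semigroup of its continuous-time heat-bath dynamics. For $\sigma\sim\mu$ define
\begin{equation}\label{eq:yg}
y_v={\cal P}_T\sigma_v,\qquad g_v=\log{\cal P}_T\Big(\prod_{a\in\partial v}\vp_a^{-1}\Big).
\end{equation}
The purpose of this definition is that $y$ inherits exponential moment bounds from $\sigma$, while looking locally like a BP fixed point.

\begin{lemma}\label{lem:limit}
Let $|\lambda_v|\le1$ for all $v$. After passing to a subsequence, there are times $T=T(N)$ with the following property. The variables (\ref{eq:yg}) satisfy all the inequalities of Lemmas \ref{lem:outer} and \ref{lem:port}, once the $g_v$ are increased by random amounts of total expectation $o(N)$.
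\end{lemma}

\begin{proof}
Degrees are bounded, and all factors range over a compact set of positive functions. Root the system at a uniform variable and pass to a local weak limit, jointly with $\sigma$. The limit is a random tree with factors. Conditionally on it, $\sigma$ follows a Gibbs measure $\mu_\infty$. Let ${\cal T}$ be the tail $\sigma$-field.

For a local function $f$, we have ${\cal P}_Tf\to\mu_\infty(f|{\cal T})$ in $L^2(\mu_\infty)$ as $T\to\infty$; see \cite{HS} and \cite[Ch.~IV, \S4]{Liggett}. Indeed, the limit is the projection on the invariant functions. These have zero Dirichlet form, so they are unaffected by spin flips and are tail measurable. Conversely, tail events are invariant, because conditioning on one gives another Gibbs measure.

Almost surely, $\mu_\infty(\,\cdot\,|{\cal T})$ is the limit of the measures conditioned on $\sigma$ outside a growing ball. On a tree these measures are computed by BP, so their limit comes from a BP fixed point; cf.\ \cite[Ch.~12]{Georgii}. Lemmas \ref{lem:outer} and \ref{lem:port} apply to it.

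The amount by which one of the inequalities fails is a bounded continuous function of the factors and of $(y,g)$ in a bounded neighborhood. For fixed $T$, the function ${\cal P}_Tf$ is uniformly approximated by local functions, by finite speed of propagation. So the expected failure per variable tends to zero as $N\to\infty$ and then $T\to\infty$. Let $T(N)$ grow sufficiently slowly.
\end{proof}

\begin{lemma}\label{lem:der}
There are absolute constants $K_0\ge1$ and $C_1$ for which the following holds. Let $K\in[K_0,2K_0]$, and let $\lambda$ maximize $\log Z_A(\lambda)-K\|\lambda\|^2$. Then, uniformly over good $A$,
\[
\sum_{v\in A}\log\frac{Z_A(\lambda)}{Z_{A\setminus v}(\lambda)}\le C_1k\varrho_t\|\lambda\|^2+o(N).
\]
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence of any given sequence of sets $A$. Take $y$ and $g$ from Lemma \ref{lem:limit}. By stationarity and Jensen's inequality, the left side is at most $-N\,\E\av g+o(N)$.

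Put $m=2K\lambda$. The first-order condition for the maximum is $\E\Delta_v=m_v$ at outer variables, and in particular $|\lambda_v|\le1$. Maximality also gives $\E_\mu e^{x\cdot(\sigma-y^0-m)}\le e^{K\|x\|^2}$ for $x$ supported on the outer variables. By Jensen's inequality the same holds with $y$ in place of $\sigma$. There are at most $\delta N$ core variables, and $|y^0_v|\le\delta$ elsewhere. Hence (\ref{eq:subg}) holds with $K+1$ in place of $K$, even after conditioning on an event of probability at least $1/N$.

We distinguish two cases, according to the value of the random variable $\ell=\av|\Delta|$.

\medskip\noindent\emph{The case $\ell>k^{-4}$.}
Sum (\ref{eq:coarse}) over the outer variables, and use $g_v\ge-Ck$ on the core. By (\ref{eq:mix}), $|\br G|\le\xi$ and $k^{-2}\br\Pi\le c\ell^2+\xi$. Let $\omega(v,\sigma)$ be the indicator that $D_v(\sigma)>0$. We obtain
\[
\av g\ge(c_1-Cc)\ell-C\av|\lambda|-C\br{\omega(1-P(y))}-\xi .
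\]
Split the range of $\ell$ into $O(\log k)$ dyadic intervals. Those of probability below $1/N$ contribute $o(1)$. Conditionally on each of the others, apply Lemma \ref{lem:mf}, noting that $\av|y|\le\ell+2\delta$ and $\varrho_t\le c$. By (\ref{eq:chi}), $\av|\lambda|\le\av\chi(\lambda)+k^{-5}$, and the errors $k^{-5}$ and $\xi$ are at most $\ell/k$. If $c$ is small in terms of $K_0$, it follows that
\[
\E\Big[\Big(\av g-\frac{c_1}2\ell+C\av\chi(\lambda)\Big)\ind\{\ell>k^{-4}\}\Big]\ge-C_1k\varrho_t\av(\lambda^2)-o(1),
\]
where $C_1$ depends only on $K_0$.

\medskip\noindent\emph{The case $\ell\le k^{-4}$.}
Here we cannot afford any additive error. Let
\[
{\cal N}=\frac1N\Big(\sum_{v\text{ outer}}\chi(\Delta_v)+\sum_{v\text{ port}}\Delta_v^2\Big)\le2k^{-4}.
\]
Replace $\Delta$ by zero at the core variables that are not ports, which does not affect $H$ or $Y$. By (\ref{eq:chi}) and Cauchy--Schwarz,
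\[
\av(\Delta^2)\le3{\cal N},\qquad\av|\Delta|\le{\cal N}+\sqrt{{\cal N}/\Lambda}+\sqrt{\delta{\cal N}} .
\]
The bound $\|{\sf S}\|\le\xi$ and the degree bound give $\av(H^2)\le\xi{\cal N}$. By (\ref{eq:E2}),
\[
\av Y\le Ck^3(\av|\Delta|)^2+\xi{\cal N}\le C{\cal N}/k .
\]
Summing (\ref{eq:fine}) and (\ref{eq:port}) now yields $\av g\ge\frac{c_1}2{\cal N}-C\av\chi(\lambda)$.

\medskip
Together, the two cases give
\[
N\,\E\av g\ge\sum_{v\text{ outer}}\Big(\frac{c_1}2\E\chi(\Delta_v)-C\chi(\lambda_v)\Big)-C_1k\varrho_t\|\lambda\|^2-o(N).
\]
Here $c_1$ and $C$ come from Lemmas \ref{lem:outer} and \ref{lem:port}, and do not depend on $K_0$. By convexity, $\E\chi(\Delta_v)\ge\chi(2K\lambda_v)\ge2K\chi(\lambda_v)$. So the sum is nonnegative once $K_0\ge C/c_1$.
\end{proof}

The last lemma concerns the local limit of the random formula. This is the tree with root $o$ in which each variable has an independent ${\sf Poisson}(k\alpha)$ number of child clauses. Each of these contains $k-1$ new variables and has uniform signs. The proof is in Appendix \ref{app}.

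\begin{lemma}\label{lem:tree}
Let $\alpha\le c2^k/k$. On this tree, the messages (\ref{eq:BP}) directed towards the root converge in $L^2$ as $r\to\infty$. For any fixed $r\ge1$, mark the clauses as in Step 1 of the algorithm, with $n_0=\infty$. Then $o$ lies in a marked clause with probability at most $e^{-k^2}$, and its component in the marked clauses is almost surely finite.
\end{lemma}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:bethe}}

Suppose the theorem fails. By (\ref{eq:repar}), there is then a sequence of systems with girth tending to infinity and $\log\E_\pi\prod_a\vp_a\ge\ve N$. None of them is a forest, so $N\to\infty$.

Let $A$ be the random set of density $t$ from Lemma \ref{lem:sub}, and put
\[
K(t)=K_0(1+t^{k-2}),\qquad\Psi(t)=\E\max_\lambda\big\{\log Z_A(\lambda)-K(t)\|\lambda\|^2\big\}.
\]
Since $F_0$ is a forest and $\lambda$ vanishes on it, $\log Z_\emptyset(\lambda)\le\|\lambda\|^2/2$. Thus $\Psi(0)=0$. Taking $\lambda=0$ shows that $\Psi(1)\ge\ve N$.

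The function $\Psi$ is Lipschitz, and $\Psi'/N$ is bounded above in terms of $k$ and $L$. Let $\lambda_A$ be a maximizer for $A$, and use it as a trial field for $A\setminus v$. Russo's formula and the envelope theorem give, for almost every $t$,
\[
\Psi'(t)\le\frac1t\,\E\sum_{v\in A}\log\frac{Z_A(\lambda_A)}{Z_{A\setminus v}(\lambda_A)}-K'(t)\,\E\|\lambda_A\|^2 .
\]
By Lemmas \ref{lem:sub} and \ref{lem:der}, for each fixed $t\in(0,1)$ the right side is at most
\[
\big(C_1ck-K_0(k-2)\big)\,t^{k-3}\,\E\|\lambda_A\|^2+o(N).
\]
The first term is nonpositive when $c$ is small. Fatou's lemma gives $\Psi(1)\le o(N)$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:alg}}\label{sec:proofalg}

\noindent{\bf The output is always an upper bound.}
Suppose the tests (\ref{eq:test}) succeed. We check that $(F_0,F_1,\pi)$ is admissible.

All clauses at a variable that is not plain are marked. Such a variable therefore ends up either in $F_0$, or isolated and uniform. The components of $F_0$ have at most $n_0$ clauses, so they are trees if $g_0>2n_0$. They contain at most $k\delta^2N\le\delta N$ variables. This gives (a).

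A port lies in an unmarked clause, paths in $F_0$ have at most $n_0$ clauses, and deletions do not increase weights. This gives (b).

For (c), take $\varrho=(k-1)2^{-k}M/N$. If $x,x'\ge0$, then $2^kNB_{F_1}(x,x')\le x^{\sf T}{\sf A}x'$, and the eigenvalue test gives (\ref{eq:E2}). If $x,x'\in[-1,1]^{2N}$, these two quantities differ by at most $k^2\delta^2N$. At most $\delta^2N$ variables are missing from ${\sf A}$, since all their clauses lie outside $F_1$. This gives (\ref{eq:E1}).

Given the other parameters, choose $g_0>2n_0$ so that Theorem \ref{thm:bethe} holds with error $\ve N/4$. Choose $\ve'$ with $(1-\theta)^{-\ve'}\le e^{\ve/4}$. Deleting clauses can only increase $Z_\theta$, and so
\[
\log\Xi(\ve'N,F)\le\log Z_\theta(F_0\cup F_1)+\ve N/4\le\Phi(F).
\]

\noindent{\bf A random formula passes the eigenvalue test.}
We use \cite[Theorem 1.1]{LLV}, which says the following. Take a graph on $n$ vertices with independent edges of probabilities $p_{ij}$, and let $d=n\max p_{ij}$. Whp, if the edges at any set of at most $10n/d$ vertices are removed, and the remaining graph has maximum degree $d'$, then its adjacency matrix is within $C(\sqrt d+\sqrt{d'})$ of $(p_{ij})$ in operator norm.

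Order each clause randomly. For each pair of positions, the $M$ pairs of literals in these positions form a random multigraph on $2N$ vertices. Replace $M$ by a Poisson variable of mean $M$, and merge parallel edges. This makes the edges independent, with $d\le2^k$, and whp it changes only a bounded number of edges at each vertex. Whp at most $2^{-k}N$ variables have degree above $2^k$. Remove their literals, apply the theorem, and sum over the pairs of positions. The norm in (\ref{eq:test}) is then at most $Ck^22^{k/2}\le1.6^k$.

\medskip
\noindent{\bf The output is tight.}
Consider the limiting messages from Lemma \ref{lem:tree}. They determine the messages directed away from the root as well. Put
\[
n_{ai}(\sigma)=e^{-2u_{a\to i}\ind\{\sigma=s_{ai}\}},\qquad z_i=\sum_\sigma\prod_{a\ni i}n_{ai}(\sigma),\qquad
z_a=1-\prod_{j\in\da}\frac{1+s_{aj}\tanh h_{j\to a}}2 .
\]
The free-boundary Bethe prediction is
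\[
\phi(\alpha)=\E\Big[\log z_o-\frac{k-1}k\sum_{a\ni o}\log z_a\Big].
\]
He, Li and Yang \cite[Theorem 1.3]{HLY} prove that $N^{-1}\log Z(F)\to\phi(\alpha)$ in probability, for large $k$ and all $\alpha$ below the condensation threshold $2^k\log2-O(1)$. It remains to choose the parameters so that whp $\PB\le N(\phi(\alpha)+\ve/4)$ and $M-|F_1|\le\delta^2N$.

Fix $L$. On a clause that survives rule (i), $\pi$ lies in a compact subset of the interior of the convex hull of the satisfying assignments. So $\eta_{ai}$ extends continuously to $\theta=1$. The terms of (\ref{eq:bethe}) are thus bounded continuous functions of $(\pi,\theta)$, up to and including $\theta=1$.

Let $N\to\infty$, then $n_0\to\infty$, then $\theta\to1$, and then $r\to\infty$. The empirical distribution of neighborhoods in $F$ converges in probability to that of the tree. Rule (iii) removes $o(N)$ clauses. By Lemma \ref{lem:tree}, rule (ii) removes a fraction of clauses that vanishes as $n_0\to\infty$. Hence, for $L$ outside a countable set, $\PB/N$ tends to its per-variable value on the tree, evaluated at the limiting messages and with only rule (i) applied.

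There $\eta_{ai}$ is the law with mean $\tanh h_{i\to a}$, and $\pi_i=\eta_{ai}n_{ai}/z_a$. So at a variable that is not isolated, the ratio in (\ref{eq:bethe}) equals
\[
z_i\Big/\Big(\prod_{a\ni i\text{ kept}}z_a\prod_{a\ni i\text{ deleted}}n_{ai}(\sigma)\Big).
\]
The total contribution of the root is bounded in absolute value by $\log2+C\sum_{a\ni o}u_{a\to o}$, which is integrable. By dominated convergence, the value tends to $\phi(\alpha)$ as $L\to\infty$.

In the same limits, the fraction of deleted clauses tends to zero. By Lemma \ref{lem:tree} and Cauchy--Schwarz, whp at most $2^ke^{-k^2/2}N$ clauses are marked. So suitable $L,r,\theta,n_0$ exist, and they do not depend on $g_0$.\qed

\subsection{Proof of Theorem \ref{thm:hard}}

Suppose such an algorithm exists. Let $F'$ be a $3$-SAT formula on a set $S$ of $n$ variables, with $\lceil\alpha k/5\rceil n$ clauses. Add new variables to reach $N=\lfloor kn/5\rfloor$ in total.

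We build a $k$-SAT formula $F$ with $M=\lfloor\alpha N\rfloor$ clauses. For each clause, first draw the number $l$ of its variables in $S$, with the law this number has in a uniform clause. If $l\ge3$, take three of these literals from the next unused clause of $F'$. Choose all remaining literals uniformly, subject to the value of $l$ and to the variables being distinct. Answer `unsatisfiable' if $\Phi(F)\le N\log2-0.9\,\alpha2^{-k}N$.

If $F'$ is random, then $F$ is exactly a random formula of density $\alpha$. So we answer `unsatisfiable' whp.

Now let $F'$ be any satisfiable formula, and fix the variables of $S$ to one of its solutions. Every clause of $F$ with $l\ge3$ is then satisfied. For large $N$ and $k$, the law of $l$ is close to ${\sf Poisson}(5)$. So the clauses remain unsatisfied independently, with probability close to
\[
e^{-5}\Big(1+\frac52+\frac{25}8\Big)<0.045 .
\]
Shorten each remaining clause to $k-2$ randomly chosen literals outside $S$. Whp the result is contained in a random $(k-2)$-SAT formula with $N-n$ variables and $\lceil0.045M\rceil$ clauses.

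We use the following bound from \cite{ACR}, in the form stated in \cite[Section 5]{CP}. For $j\ge4$, a random $j$-SAT formula of density $\alpha'\le2^j\log2-j$ on $N'$ variables whp satisfies
\[
\log Z\ge N'\big(\log2+\alpha'\log(1-2^{-j})-j\alpha'4^{-j}\big).
\]
Apply it with $j=k-2$. Since $\alpha2^{-k}\ge5/k$, we have $n\log2\le0.7\,\alpha2^{-k}N$. Thus whp
\[
\Phi(F)\ge\log Z(F)\ge(N-n)\log2-0.19\,\alpha2^{-k}N\ge N\log2-0.89\,\alpha2^{-k}N .
\]
So we answer `unsatisfiable' with probability $o(1)$, which contradicts Feige's hypothesis.

For the last assertion of the theorem, Markov's inequality gives $\log Z(F)\le N\log2-\alpha2^{-k}N$ whp for a random formula, and $0.1\,\alpha2^{-k}\ge1/(2k)$.\qed

\section{Discussion and Future Work}\label{sec:disc}

Under Feige's hypothesis, tight bounds on the number of solutions of random $k$-SAT can be certified up to density $\Theta(2^k/k)$ and no further. The counting algorithm of \cite{HLY} works up to $\Theta(2^k)$. Over most of that range, it therefore cannot be made to recognize the inputs on which it errs.

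Three questions remain. First, we have not found the sharp constant, and our $c$ is small. Second, our certificates are one-sided, as in \cite{HMX}: we do not certify the matching lower bound on $Z(F)$. Third, the girth $g_0$ comes from a compactness argument, so we have no explicit dependence of the running time on $\ve$.

\appendix
\section{Proof of Lemma \ref{lem:tree}}\label{app}

Write $h^{(r)}=h_o^{(r)}$. It is a sum of ${\sf Poisson}(k\alpha)$ independent messages $u^{(r-1)}$, with independent uniform signs.

\medskip\noindent{\bf Tails.}
We claim that $\prob\{|h^{(r)}|>\delta/2\}\le e^{-k^3}$ for all $r$. This is clear for $r=0$. Assume it for $r$. Outside an event of probability at most $e^{-2^k/10}+4^ke^{-k^4/10}$, the root has at most $2^k$ clauses, and each of them has fewer than $k/10$ inputs exceeding $\delta/2$ in absolute value. Every message to the root is then at most $2^{-0.8k}$. By Hoeffding's inequality for the signs, their sum exceeds $\delta/2$ in absolute value with probability at most $2\exp(-\delta^22^{0.6k}/8)$. This proves the claim.

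\medskip\noindent{\bf Convergence.}
Let $p_l$ denote the factors of the product in (\ref{eq:BP}). Then $|\partial u/\partial h_j|\le\prod_{l\ne j}p_l$. By the tail bound, the larger of two consecutive iterates of $p_l$ has second moment at most $0.26$. Using the independence of the subtrees and of the signs,
\[
\E(h^{(r+2)}-h^{(r+1)})^2=k\alpha\,\E(u^{(r+1)}-u^{(r)})^2\le2^kk^2(0.26)^{k-2}\,\E(h^{(r+1)}-h^{(r)})^2 .
\]
The prefactor is less than $1/2$, so both $h^{(r)}$ and $u^{(r)}$ converge in $L^2$.

\medskip\noindent{\bf Sets of large weight.}
Call a connected set of clauses \emph{thin} if each variable lies in at most four of them, and each of them shares at most four variables with the others. We show that, for every $m\ge1$,
\begin{equation}\label{eq:thin}
\prob\{\text{some thin set with $n\ge m$ clauses contains $o$ and has weight}>2^{n/12}\}\le2^{-m}e^{-k^2}.
\end{equation}
The expected number of connected sets of $n$ clauses that contain $o$ is
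\[
(k\alpha)^n\,\frac{((k-1)n+1)^{n-1}}{n!}\le(ek2^k)^n.
\]
By the Mecke formula, we may fix such a set and attach an independent copy of the random tree to each of its variables.

Call a variable \emph{odd} if, within its attached tree, it has degree above $c2^{k+1}-4$, or a field above $\delta/2$ in absolute value at round $r$ or $r-1$. Variables are odd independently, each with probability at most $3e^{-k^3}$. Let $W'_v=(2^k+4+\deg'v)^5$, where $\deg'$ is the degree in the attached tree.

In a thin set, a clause with fewer than $k/2$ odd variables sends messages of size at most $(0.51)^{k/2-5}<\delta/8$. So a variable that is neither odd nor plain lies in a clause of the set with at least $k/2$ odd variables. There are at most eight such variables per odd variable, and each has weight at most $2^{6k}$. The weight of the set is therefore at most $\prod_{v\text{ odd}}(W_v')^{11}$.

By Cauchy--Schwarz, $\E[(W'_v)^{400k};\,v\text{ odd}]\le2^{Ck^2}e^{-k^3/2}\le e^{-2k^2}$. Markov's inequality with exponent $36k$ now bounds the probability of weight above $2^{n/12}$ by
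\[
2^{-3kn}\big((1+e^{-2k^2})^{kn}-1\big).
\]
Multiplying by $(ek2^k)^n$ and summing over $n\ge m$ proves (\ref{eq:thin}).

\medskip\noindent{\bf Marked clauses.}
A marked clause, together with a heavy path that marks it, forms a thin set. If this set has $n$ clauses, its weight exceeds $2^{n/2}$. So (\ref{eq:thin}) with $m=1$ bounds the probability that $o$ lies in a marked clause.

If the marked component of $o$ is infinite, then for every $m$ it contains a path from $o$ through clauses $a_1,\dots,a_m$. Let ${\cal H}_i$ consist of $a_i$ and a heavy path marking it, and let $n_i=|{\cal H}_i|$. Greedily, in decreasing order of $n_i$, select indices for which the intervals $[i-n_i,i+n_i]$ are disjoint. Every index is within $2n_i$ of a selected $i$. So $m\le5\sum n_i$, where the sum runs over the selected indices.

Since we are in a tree, the selected sets ${\cal H}_i$ share no variables. Their union with $a_1,\dots,a_m$ is thin. It has $n$ clauses with $m\le n\le6\sum n_i$, and its weight exceeds $2^{\sum n_i/2}\ge2^{n/12}$. By (\ref{eq:thin}), this has probability at most $2^{-m}$. Letting $m\to\infty$ completes the proof.\qed

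\end{document}
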